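\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfintro}[thmintro]{Definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Lk}{\mathrm{Lk}}

\begin{document}
\title{Barycentric subdivisions that never become projective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $n\geq 3$, we construct a smooth complete toric variety of dimension $n$ that has no nontrivial nef line bundle after any number of barycentric subdivisions of its fan.
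We also show that every convex polytope of dimension at least $4$ has a triangulation none of whose iterated barycentric subdivisions is regular.
\end{abstract}
\maketitle

\section{Introduction}

Every smooth complete toric variety becomes projective after suitable blow-ups along orbit closures \cite[Theorem 2.4]{DCP}.
See Bakhtary \cite{Bak} for recent bounds and canonical constructions.
Adiprasito and Izmestiev \cite{AI} showed that a complete simplicial fan, or a triangulation of a convex polytope, becomes regular after finitely many derived subdivisions, and they used this to solve a problem of Billera on PL spheres.
Their theorem is also an input to the weighted strong factorization theorem of Adiprasito and Pak \cite{AP}.

A derived subdivision inserts one point in the relative interior of every face.
In \cite{AI}, the positions of these points are chosen according to the given complex.
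This leaves the question of whether the barycenters themselves suffice.
For toric varieties, the question is whether one reaches a projective variety by blowing up all orbit closures, in order of increasing dimension, and repeating this operation.
We know of no earlier answer.
We show that the answer is negative, for fans and for triangulations.

Write $\sd\,\Sigma$ for the barycentric subdivision of a smooth fan $\Sigma$, where the barycenter of a cone is the sum of its primitive generators.

\begin{thmintro}
\label{toric}
For every integer $n\geq 3$, there exists a smooth complete fan $\Sigma$ in $\Z^n$ such that for all $k\geq 0$, every nef line bundle on the toric variety of $\sd^k\Sigma$ is trivial.
In particular, none of these varieties is projective.
\end{thmintro}

The bound on $n$ is optimal since complete toric surfaces are projective.
For $k=0$, threefolds with this property were found by Fujino and Payne \cite{FP}.

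A triangulation $T$ of a convex polytope $P$ is \emph{regular} if there exists a convex function $g\colon P\to \R$ such that every maximal simplex of $T$ has the form $\{g=\ell\}$ for an affine function $\ell\leq g$.
For triangulations, the mesh of the iterated barycentric subdivisions tends to zero.
Regularity can fail forever nonetheless:

\begin{thmintro}
\label{affine}
Every convex polytope of dimension $d\geq 4$ has a triangulation none of whose iterated barycentric subdivisions is regular.

For the same triangulation, the conclusion remains true if, at every step, the barycenter of each simplex with $r$ vertices is replaced by an arbitrary point whose barycentric coordinates lie between $1/(1.01\,r)$ and $1.01/r$.
\end{thmintro}

We do not settle the cases $d=2,3$, see Remark \ref{low}.

The two theorems are special cases of one statement about fans with weights.
It requires two definitions.

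\begin{dfintro}
\label{marked}
A \emph{marked fan} in $\R^n$ is a simplicial fan $\Sigma$ together with a nonzero vector on each ray, called its \emph{generator}.
A smooth fan is marked by its primitive vectors.

Let $c=(c_1,\ldots,c_n)$ be a sequence of positive real numbers, and let $\kappa\geq 1$.
For every nonzero cone $\tau\in \Sigma$ with generators $v_1,\ldots,v_r$, choose a vector
\[
b(\tau)=t_1v_1+\cdots+t_rv_r,
\qquad
\frac{1}{\kappa c_r}\leq t_1,\ldots,t_r\leq \frac{\kappa}{c_r}.
\]
The cones $\Cone(b(\tau_1),\ldots,b(\tau_s))$ for all chains $0\neq \tau_1\subsetneq \cdots \subsetneq \tau_s$ in $\Sigma$ form a subdivision of $\Sigma$, which we mark by the vectors $b(\tau)$.
Any marked fan obtained in this way is a \emph{$(c,\kappa)$-subdivision of $\Sigma$}.

A \emph{$(c,\kappa)$-tower over $\Sigma$} is a sequence $\Sigma=\Sigma_0,\Sigma_1,\ldots$ in which each $\Sigma_{k+1}$ is a $(c,\kappa)$-subdivision of $\Sigma_k$.
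\end{dfintro}

\begin{dfintro}
\label{stretch}
Assume $n\geq 3$, and let $\lambda$ be the positive root of
\begin{equation}
\label{lambda}
c_3\lambda^2=\lambda+1/c_2.
\end{equation}
The pair $(c,\kappa)$ is \emph{stretching} if $\kappa^2<c_1\lambda$.
\end{dfintro}

For example, if $c=(1,\ldots,1)$, then $c_1\lambda=(1+\sqrt{5})/2$, so $(c,1)$ is stretching.
If $c=(3,4,5)$, then $c_1\lambda=3(1+\sqrt{6})/10>1.03$, so $(c,1.01)$ is stretching.

\begin{thmintro}
\label{main}
Let $n\geq 3$, and let $(c,\kappa)$ be stretching.
Then there exists a smooth complete fan $\Sigma$ in $\Z^n$ with the following property.
If $(\Sigma_k)$ is a $(c,\kappa)$-tower over $\Sigma$ and $k\geq 0$, then every convex function on $\R^n$ that is linear on each cone of $\Sigma_k$ is linear.
\end{thmintro}

The argument has three parts.
We call a $2$-dimensional simplicial cone an \emph{arc}, after its trace on the unit sphere.

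Part I. \emph{Arcs that are never subdivided}.
In \S \ref{persistent}, we show that every $3$-dimensional cone of $\Sigma$ contains an arc that lies in a single cone of $\Sigma_k$ for each $k$.
For $c=(1,\ldots,1)$ and $\kappa=1$, this failure of shrinking is known.
It goes back to Nogueira's work on the Poincar\'e continued fraction algorithm \cite{Nog}, and Park \cite[Remark 2.2.13]{Park} exhibited it for fans by iterating a $2\times 2$ matrix along cones with a fixed ray.
We use the same device, with weights and with a uniform estimate.
We then show that the arc can be placed close to any prescribed rational arc.

Part II. \emph{Rigid families of arcs}.
In \S \ref{rigid}, we find finitely many arcs, meeting only at the origin, such that a convex homogeneous function that is linear on each of them is linear.
This property survives small perturbations.
The arcs form a pinwheel, which is the cyclic pattern behind the classical non-projective fans and non-regular triangulations \cite{Oda}, \cite{CH}, \cite{DRS}.

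Part III. \emph{Fans and triangulations}.
In \S \ref{proofs}, we combine Parts I and II to prove Theorems \ref{main} and \ref{toric}.
In \S \ref{triangulations}, we observe that barycentric subdivision in dimension $4$ acts on the link of an edge with the weights $(3,4,5)$.
This gives Theorem \ref{affine}.

\subsection*{Notation and convention}

Our references are \cite{CLS} for toric varieties and \cite{DRS} for triangulations.
All fans and triangulations are finite.
Triangulations may use vertices other than those of the polytope.

\medskip

\begin{tabular}{l|l}
$e_1,\ldots,e_n$ & standard basis of $\Z^n$
\\
$\lVert x\rVert$ & Euclidean norm of $x$
\\
$\Cone(x_1,\ldots,x_r)$ & set of nonnegative combinations of $x_1,\ldots,x_r$
\\
$[x,y]$ & segment from $x$ to $y$
\\
$\sigma*\tau$ & join of simplices $\sigma$ and $\tau$
\end{tabular}

\medskip

A function $f\colon \R^n\to \R$ is \emph{sublinear} if it is convex and $f(tx)=tf(x)$ for all $t\geq 0$.
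For such $f$ and any $x\in \R^n$, there is a linear function $\ell\leq f$ with $\ell(x)=f(x)$.
The zero set of a nonnegative sublinear function is a convex cone.

\section{Arcs that are never subdivided}
\label{persistent}

In this section, we follow a nested sequence of cones that share a ray.
The stretching condition says that their other two generators outgrow the generator of this ray, which prevents the cones from collapsing onto it.

\subsection{A uniform estimate}

\begin{prop}
\label{arc}
Let $(c,\kappa)$ be stretching.
Then there exists $A>0$, depending only on $(c,\kappa)$, with the following property.
Let $\Sigma$ be a marked fan, let $a,u,w$ be the generators of a $3$-dimensional cone of $\Sigma$, and let $(\Sigma_k)$ be a $(c,\kappa)$-tower over $\Sigma$.
Then there exists
\[
q=\alpha a+\beta u+(1-\beta)w,
\qquad
0\leq \alpha\leq A,
\quad
0\leq \beta\leq 1,
\]
such that $\Cone(a,q)$ is contained in a cone of $\Sigma_k$ for every $k\geq 0$.
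\end{prop}
\begin{proof}
Step 1. \emph{The nested cones}.
We set $(a_0,u_0,w_0):=(a,u,w)$.
With the vectors $b(\tau)$ that define $\Sigma_{k+1}$, we set
\begin{gather*}
a_{k+1}:=b(\Cone(a_k)),
\qquad
w_{k+1}:=b(\Cone(a_k,u_k)),
\\
u_{k+1}:=b(\Cone(a_k,u_k,w_k)).
\end{gather*}
These three faces form a chain.
By induction, $a_k,u_k,w_k$ are the generators of a cone $\sigma_k\in \Sigma_k$, and $\sigma_{k+1}\subset \sigma_k$.

Define linear forms $\xi$ and $\theta$ on the span of $\sigma_0$ by
\[
\xi(a)=1,\quad \xi(u)=\xi(w)=0,
\qquad
\theta(a)=0,\quad \theta(u)=\theta(w)=1.
\]
The vector $a_k$ is a positive multiple of $a$, and Definition \ref{marked} gives
\begin{equation}
\label{arc.1}
\xi(a_k)\leq (\kappa/c_1)^k.
\end{equation}

Step 2. \emph{Growth of $\theta$}.
Definition \ref{marked} also gives
\[
\theta(w_{k+1})\geq \frac{\theta(u_k)}{\kappa c_2},
\qquad
\theta(u_{k+1})\geq \frac{\theta(u_k)+\theta(w_k)}{\kappa c_3}.
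\]
We set $\mu:=\lambda/\kappa$ and $\delta:=\min(1,c_2\lambda)$, and we claim
\begin{equation}
\label{arc.2}
\theta(u_k)\geq \delta\mu^k,
\qquad
\theta(w_k)\geq \frac{\delta\mu^k}{c_2\lambda}.
\end{equation}
The choice of $\delta$ gives the case $k=0$.
If \eqref{arc.2} holds for $k$, then
\[
\theta(w_{k+1})\geq \frac{\delta\mu^k}{\kappa c_2}=\frac{\delta \mu^{k+1}}{c_2\lambda},
\qquad
\theta(u_{k+1})\geq \frac{\delta\mu^k}{\kappa c_3}\Big(1+\frac{1}{c_2\lambda}\Big)=\delta\mu^{k+1},
\]
where the last equality is \eqref{lambda}.

Step 3. \emph{Boundedness of $\xi/\theta$}.
Let $r_k$ be the larger of $\xi(u_k)/\theta(u_k)$ and $\xi(w_k)/\theta(w_k)$, so that $r_0=0$.
Let $x$ be $u_{k+1}$ or $w_{k+1}$.
Then $x=ta_k+x'$ with $x'\in \Cone(u_k,w_k)$ and $0<t\leq \kappa/\min(c_2,c_3)$.
Since $\theta(x)=\theta(x')$ and $\xi(x')\leq r_k\theta(x')$, we have
\[
\frac{\xi(x)}{\theta(x)}\leq r_k+\frac{t\,\xi(a_k)}{\theta(x)}.
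\]
By \eqref{arc.1} and \eqref{arc.2}, there is a constant $C>0$ depending only on $(c,\kappa)$ such that
\[
r_{k+1}\leq r_k+C\rho^k,
\qquad
\rho:=\frac{\kappa^2}{c_1\lambda}.
\]
We have $\rho<1$ by Definition \ref{stretch}.
Hence $r_k\leq A:=C/(1-\rho)$ for all $k$.

Step 4. \emph{The limit}.
The vectors $u_k/\theta(u_k)$ lie in the compact set
\[
\{x\in \sigma_0:\theta(x)=1,\ \xi(x)\leq A\}.
\]
Let $q$ be the limit of a convergent subsequence.
It has the required form.
Since the cones $\sigma_k$ are closed and nested, each of them contains $q$.
Each of them also contains $a$.
\end{proof}

\subsection{Smooth cones close to a given arc}

We will apply Proposition \ref{arc} to thin smooth cones in which $u$ and $w$ are much longer than $a$.
The arc $\Cone(a,q)$ then runs along almost the whole cone.

\begin{lem}
\label{thin}
Assume $n\geq 3$.
Let $a\in \Z^n$ be primitive, and let $y\in \Q^n$ be linearly independent of $a$.
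After multiplying $y$ by a positive rational number, there exist $u_m,w_m\in \Z^n$ for $m\geq 1$ satisfying the following conditions:
\begin{enumerate}
\item[\textup{(i)}] $a,u_m,w_m$ are part of a basis of $\Z^n$.
\item[\textup{(ii)}] $u_m/m$ and $w_m/m$ converge to $y$ as $m\to \infty$.
\end{enumerate}
\end{lem}
\begin{proof}
The lattice $\Z^n\cap (\Q a+\Q y)$ is saturated of rank $2$, so it has a basis $a,v$.
After changing the sign of $v$ and rescaling $y$, we have $y=v+sa$ for some $s\in \Q$.
Since $n\geq 3$, there is a vector $v'$ such that $a,v,v'$ are part of a basis of $\Z^n$.
We set
\[
u_m:=\lfloor ms\rfloor a+mv+v',
\qquad
w_m:=u_m+v.
\]
Then $a,u_m,w_m$ generate the same lattice as $a,v,v'$, which gives (i).
The vectors $u_m-my$ and $w_m-my$ are bounded, which gives (ii).
\end{proof}

\section{Rigid families of arcs}
\label{rigid}

Here we construct the obstruction to convexity.
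It is easiest to see for arcs that touch each other, but we need arcs that can be placed in separate cones of a fan.
An openness statement lets us pass from the former to the latter.

\subsection{Definition and openness}

\begin{df}
Let $(a_i,y_i)_{i\in I}$ be a finite family of pairs of vectors in $\R^n$.
It is \emph{rigid} if every sublinear function $f\colon \R^n\to \R$ satisfying
\begin{equation}
\label{rigid.1}
f(sa_i+ty_i)=sf(a_i)+tf(y_i)
\quad
\text{for all $s,t\geq 0$ and $i\in I$}
\end{equation}
is linear.
It is \emph{separated} if each pair is linearly independent and the arcs $\Cone(a_i,y_i)$ pairwise meet only at $0$.
\end{df}

Neither property changes if the vectors are multiplied by positive numbers.

\begin{lem}
\label{open}
The rigid families form an open subset of $(\R^n\times \R^n)^I$.
\end{lem}
\begin{proof}
Let $(a_{i,m},y_{i,m})_{i\in I}$ be non-rigid families converging to $(a_i,y_i)_{i\in I}$ as $m\to\infty$.
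For each $m$, choose a nonlinear sublinear function $f_m$ satisfying \eqref{rigid.1} for the $m$th family.
After subtracting a linear function and rescaling, we may assume that $f_m\geq 0$ and that the maximum of $f_m$ on the unit sphere is $1$.
Then
\[
f_m(x)-f_m(x')\leq f_m(x-x')\leq \lVert x-x'\rVert
\]
for all $x,x'\in \R^n$, and $f_m(0)=0$.
By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on compact sets to a function $f$.

This function is sublinear and satisfies \eqref{rigid.1} for $(a_i,y_i)_{i\in I}$.
It is nonnegative and not identically zero, so it is not linear.
Hence the limit family is not rigid.
\end{proof}

\subsection{The pinwheel}

\begin{const}
\label{pinwheel}
Let $n\geq 3$ and $\epsilon\geq 0$.
For $i=1,2,3$, with indices taken cyclically in $\{1,2,3\}$, we set
\[
a_i:=e_{i+1}-2e_i,
\qquad
y_i:=e_i+\epsilon e_{i+1}.
\]
For $4\leq i\leq n$, we set
\[
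z_i:=e_1+e_2+ie_3,
\qquad
a_i:=z_i+e_i,
\qquad
y_i:=z_i-e_i.
\]
Let $W_\epsilon$ be the family $(a_i,y_i)_{1\leq i\leq n}$.
Every $a_i$ is primitive, and every pair $a_i,y_i$ is linearly independent.
\end{const}

\begin{lem}
\label{W0}
The family $W_0$ is rigid.
\end{lem}
\begin{proof}
Let $f$ be a sublinear function satisfying \eqref{rigid.1} for $W_0$.
After subtracting a linear function, we have $f\geq 0$ and $f(e_1)=0$.
Let $Z$ be the convex cone $\{f=0\}$.

For $i=1,2,3$, we have $y_i=e_i$ and $e_{i+1}=a_i+2e_i$, so
\[
f(e_{i+1})=f(a_i)+2f(e_i).
\]
Hence $e_{i+1}\in Z$ implies $a_i,e_i\in Z$.
Starting from $e_1\in Z$ and taking $i=3,2,1$ in turn, we find that $Z$ contains $e_1,e_2,e_3$ and $a_1,a_2,a_3$.
Since $a_1+a_2+a_3=-e_1-e_2-e_3$, it follows that $Z$ contains $\R^3\times 0$.

For $i\geq 4$, we now have $f(a_i)+f(y_i)=f(2z_i)=0$, so $z_i\pm e_i\in Z$.
As $-z_i\in Z$, we obtain $\pm e_i\in Z$.
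Therefore $Z=\R^n$.
\end{proof}

\begin{lem}
\label{Wsep}
The family $W_\epsilon$ is separated for every $\epsilon>0$.
\end{lem}
\begin{proof}
Let $x=(x_1,\ldots,x_n)$ be a nonzero point of the $i$th arc.
If $i\leq 3$, then $x_{i+1}>0$ and $x_{i+2}=0$, with cyclic indices.
These conditions are incompatible for two different values of $i\in \{1,2,3\}$.

If $i\geq 4$, then $(x_1,x_2,x_3)$ is a positive multiple of $(1,1,i)$.
This determines $i$, and it shows that $x$ lies in none of the first three arcs.
\end{proof}

\begin{prop}
\label{both}
For every sufficiently small $\epsilon>0$, the family $W_\epsilon$ is rigid and separated.
\end{prop}
\begin{proof}
Combine Lemmas \ref{open}, \ref{W0}, and \ref{Wsep}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{toric}}
\label{proofs}

We now thicken the arcs of the pinwheel to smooth cones and complete them to a fan.
We use three standard facts about rational fans.
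\begin{enumerate}
\item[(a)] Every fan is a subfan of a complete fan \cite{Sum}, \cite{EI}.
\item[(b)] Every fan has a smooth subdivision that contains all of its smooth cones \cite[Theorem 11.1.9]{CLS}.
\item[(c)] Every line bundle on the toric variety of a complete fan is defined by a function that is linear and integral on each cone.
The bundle is trivial if the function is linear.
With the appropriate sign convention, the bundle is nef if and only if the function is convex \cite[\S 4.2, Theorems 6.1.7 and 6.3.12]{CLS}.
\end{enumerate}

\subsection{Construction of the fan}

\begin{const}
\label{fan}
Let $(c,\kappa)$ be stretching, and let $A$ be the constant of Proposition \ref{arc}.
By Proposition \ref{both}, we can fix a rational $\epsilon>0$ such that $W_\epsilon=(a_i,y_i)_{1\leq i\leq n}$ is rigid and separated.
Apply Lemma \ref{thin} to each pair.
After rescaling $y_i$, we obtain smooth cones
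\[
\sigma_{i,m}:=\Cone(a_i,u_{i,m},w_{i,m})
\]
such that $u_{i,m}/m$ and $w_{i,m}/m$ converge to $y_i$.
We claim that the following hold for all large $m$:
\begin{enumerate}
\item[(i)] $\sigma_{i,m}\cap \sigma_{j,m}=0$ whenever $i\neq j$.
\item[(ii)] Every family $(a_i,q_i)_{1\leq i\leq n}$ with
\[
q_i=\alpha_ia_i+\beta_iu_{i,m}+(1-\beta_i)w_{i,m},
\qquad
0\leq \alpha_i\leq A,
\quad
0\leq \beta_i\leq 1,
\]
is rigid.
\end{enumerate}

The triangle with vertices $a_i$, $u_{i,m}/m$, $w_{i,m}/m$ converges in the Hausdorff metric to the segment $[a_i,y_i]$, which avoids $0$.
Hence the trace of $\sigma_{i,m}$ on the unit sphere converges to that of $\Cone(a_i,y_i)$.
The latter traces are pairwise disjoint compact sets, which proves (i).

The vectors $q_i/m$ converge to $y_i$ uniformly in $\alpha_i$ and $\beta_i$.
Hence (ii) follows from Lemma \ref{open}.

Fix such an $m$.
By (i), the cones $\sigma_{i,m}$ and their faces form a smooth fan.
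By (a) and (b), it is a subfan of a smooth complete fan $\Sigma$.
\end{const}

\subsection{Convex functions and nef line bundles}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be the fan of Construction \ref{fan}, and let $(\Sigma_k)$ be a $(c,\kappa)$-tower over it.
Apply Proposition \ref{arc} to each cone $\sigma_{i,m}$.
We obtain vectors $q_i$ of the form in Construction \ref{fan}(ii) such that $\Cone(a_i,q_i)$ lies in a single cone of $\Sigma_k$ for every $k$.

A convex function $f$ that is linear on each cone of the complete fan $\Sigma_k$ is sublinear, and it satisfies \eqref{rigid.1} for $(a_i,q_i)_{1\leq i\leq n}$.
This family is rigid, so $f$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
Take $c=(1,\ldots,1)$ and $\kappa=1$, and let $\Sigma$ be given by Theorem \ref{main}.
The $(c,1)$-subdivision of a smooth fan is its barycentric subdivision, which is smooth and marked by primitive vectors.
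Hence $(\sd^k\Sigma)_{k\geq 0}$ is a $(c,1)$-tower.
By Theorem \ref{main} and (c), every nef line bundle on the toric variety of $\sd^k\Sigma$ is trivial.
A complete variety of positive dimension with this property has no ample line bundle.
\end{proof}

\section{Proof of Theorem \ref{affine}}
\label{triangulations}

The simplices of an iterated barycentric subdivision become small, so no segment stays inside one simplex forever.
We therefore apply Theorem \ref{main} to the directions transverse to an edge.

In this section, we set $c:=(3,4,5)$ and $\kappa:=1.01$.
We call a derived subdivision of a triangulation \emph{nearly barycentric} if the point chosen in each simplex with $r$ vertices has all its barycentric coordinates in $[1/(\kappa r),\kappa/r]$.
The barycentric subdivision is an example.

\subsection{The link of an edge}

Let $\pi\colon \R^4\to \R^3$ be the projection forgetting the last coordinate.

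\begin{df}
Let $T$ be a triangulation of a $4$-simplex $P\subset \R^4$.
An \emph{axis} of $T$ is an edge $E=[0,te_4]$ of $T$, with $t>0$, whose relative interior lies in the interior of $P$.

If $E*\tau$ is a simplex of $T$ and $v_1,\ldots,v_r$ are the vertices of $\tau$, then $\pi(v_1),\ldots,\pi(v_r)$ are linearly independent.
The cones they generate, for all such $\tau$, form a complete fan in $\R^3$.
We mark it by the vectors $\pi(v_j)$ and denote it by $\Lk(T,E)$.
\end{df}

\begin{lem}
\label{realize}
For every complete marked fan $\Sigma$ in $\R^3$, there is a triangulation $T$ of a $4$-simplex with an axis $E$ such that $\Lk(T,E)=\Sigma$.
\end{lem}
\begin{proof}
Let $\varphi\colon \R^3\to \R$ be the function that is linear on each cone of $\Sigma$ and equal to $1$ on the generators.
Choose a tetrahedron $Q$ containing the compact set $\{\varphi\leq 1\}$ in its interior.
The polytopes
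\[
\sigma\cap \{\varphi\leq 1\},
\qquad
\sigma\cap \{\varphi\geq 1\}\cap Q
\qquad
(\sigma\in \Sigma)
\]
and their faces form a polytopal subdivision of $Q$.
Pulling its vertices one after another refines it to a triangulation $T'$ with no new vertices.
This does not change the cells that are simplices.
Hence the simplices of $T'$ containing $0$ are exactly the sets $\sigma\cap \{\varphi\leq 1\}$, whose other vertices are the generators of $\sigma$.

Regard $Q$ as a subset of $\R^3\times 0$.
Let $T$ be the pyramid over $T'$ with apex $e_4$, and let $E:=[0,e_4]$.
\end{proof}

\begin{lem}
\label{link}
Let $E$ be an axis of $T$, and let $T'$ be a nearly barycentric subdivision of $T$.
Let $E'$ be the edge of $T'$ such that $0\in E'\subset E$.
Then $\Lk(T',E')$ is a $(c,\kappa)$-subdivision of $\Lk(T,E)$.
\end{lem}
\begin{proof}
The simplices of $T'$ containing $E'$ correspond to the chains
\[
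\{0\}\subsetneq E\subsetneq E*\tau_1\subsetneq \cdots \subsetneq E*\tau_s
\]
of simplices of $T$, and hence to the chains of nonzero cones of $\Lk(T,E)$.

If $\tau$ has vertices $v_1,\ldots,v_r$, then $E*\tau$ has $r+2=c_r$ vertices.
Since $\pi(E)=0$, the point chosen in $E*\tau$ projects to $t_1\pi(v_1)+\cdots+t_r\pi(v_r)$ with $1/(\kappa c_r)\leq t_j\leq \kappa/c_r$.
This is the condition in Definition \ref{marked}.
\end{proof}

\begin{lem}
\label{derivative}
Let $T$ be a triangulation of a $4$-simplex $P$ with an axis $E$.
Assume that every convex function on $\R^3$ that is linear on each cone of $\Lk(T,E)$ is linear.
Then $T$ is not regular.
\end{lem}
\begin{proof}
Let $g\colon P\to \R$ be convex and affine on each simplex of $T$.
Let $z$ be the midpoint of $E$, which is an interior point of $P$.
The directional derivative
\[
f(x):=\lim_{s\to 0^+}\frac{g(z+s(x,0))-g(z)}{s}
\]
is a convex function of $x\in \R^3$.

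Let $E*\tau$ be a maximal simplex, let $v_1,v_2,v_3$ be the vertices of $\tau$, and let $g_\tau$ be the linear part of $g$ on $E*\tau$.
If $x=\sum t_j\pi(v_j)$ with $t_j\geq 0$, then $(x,0)$ differs from $\sum t_j(v_j-z)$ by a multiple of $e_4$.
Since $z$ lies in the relative interior of $E$, the point $z+s(x,0)$ belongs to $E*\tau$ for small $s>0$.
Hence $f(x)=g_\tau(x,0)$.

Thus $f$ is linear on each cone of $\Lk(T,E)$, and so it is linear.
It follows that every $g_\tau$ restricts to $f$ on $\R^3\times 0$.
The $g_\tau$ also agree on $e_4$, where their value is the slope of $g$ along $E$.
Therefore $g$ is given by one affine function on all maximal simplices containing $E$.
There are at least two of these, so $g$ cannot exhibit $T$ as regular.
\end{proof}

\subsection{Arbitrary polytopes}

\begin{proof}[Proof of Theorem \ref{affine}]
The pair $(c,\kappa)$ is stretching.
Let $\Sigma$ be the fan given by Theorem \ref{main} for $n=3$.
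By Lemma \ref{realize}, there is a triangulation $T$ of a $4$-simplex $P$ with an axis $E$ such that $\Lk(T,E)=\Sigma$.

Consider any sequence $T=T_0,T_1,\ldots$ of successive nearly barycentric subdivisions.
By Lemma \ref{link}, there are axes $E_k$ of $T_k$ such that the fans $\Lk(T_k,E_k)$ form a $(c,\kappa)$-tower over $\Sigma$.
Theorem \ref{main} and Lemma \ref{derivative} show that no $T_k$ is regular.

Now let $P'$ be a convex polytope of dimension $d\geq 4$.
Choose any triangulation $K$ of $P'$, and identify one of its $4$-simplices affinely with $P$.
Each simplex of $K$ is the join of its intersection with $P$, which is a possibly empty face, and the opposite face.
Subdividing the first factor according to $T$ gives a triangulation $T'$ of $P'$ that contains $T$ as a subcomplex.

Let $T_k'$ be obtained from $T'$ by $k$ nearly barycentric subdivisions.
Its restriction to $P$ is a triangulation $T_k$ as above.
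Suppose that a convex function $g$ exhibits $T_k'$ as regular.
Every maximal simplex $\sigma$ of $T_k$ lies in a maximal simplex $\sigma'=\{g=\ell\}$ of $T_k'$, with $\ell\leq g$ affine.
The set $\sigma'\cap P$ is a convex union of faces of $\sigma'$, hence a face.
It contains $\sigma$ and has dimension $4$, so it equals $\sigma$.
Thus $g|_P$ exhibits $T_k$ as regular, which is a contradiction.
\end{proof}

\begin{rmk}
\label{low}
In dimension $3$, barycentric subdivision acts on the link of an interior vertex with the weights $(2,3,4)$.
For these weights $c_1\lambda<0.88$, so Theorem \ref{main} does not apply.
In dimension $2$, the links are fans of dimension at most $2$, which give no obstruction.
We do not know whether every triangulation of a convex polytope of dimension $2$ or $3$ becomes regular after finitely many barycentric subdivisions.
\end{rmk}

\end{document}
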